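\documentclass[preprint,aps,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\Li}{{\rm Li}}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title{Lepton pair emission in top quark decay without an infrared cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decay $t\to bW^+\ell^-\ell^+$ is a background to multilepton searches. Existing calculations need a cut on the lepton-pair mass, because the published tree-level rate grows like a power as the cut is lowered, and for electrons it exceeds the total width. We show that the amplitude has no such singularity. We compute the photon-pole contribution analytically down to the pair threshold, including all logarithms, the constant term, the linear mass correction and the dependence on $m_\ell/m_b$. With no cut, the rates relative to $t\to bW^+$ are $2.0\times10^{-4}$, $4.0\times10^{-5}$ and $6.1\times10^{-6}$ for $\ell=e,\mu,\tau$. They replace the published values $6.49$, $1.52\times10^{-2}$ and $1.06\times10^{-5}$. We also include emission from the $W$ decay products. When cuts are imposed, our formulas agree with the available four- and five-body Monte Carlo results.
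\end{abstract}

\maketitle

\section{Introduction}

In the Standard Model (SM) the top quark decays almost always into $bW^+$, and few of its rare modes are within reach of the LHC \cite{dEnterria}. Even the tree-level channel $t\to bW^+Z$ has a branching ratio of only $2\times10^{-6}$ \cite{Altarelli}. The emission of a lepton pair through a virtual photon is more frequent, and it can imitate the multilepton signals of $t\bar tW$ and $t\bar tH$ production or of lepton number violation.

The ratio ${\rm R}^{\ell\ell}_{\rm top}=\Gamma(t\to bW^+\ell^-\ell^+)/\Gamma(t\to bW^+)$ was first computed, numerically, by Quintero, D\'iaz-Cruz and L\'opez Castro \cite{QDL}. For electron pairs of squared mass $k^2>k^2_{\rm cut}=20$ GeV$^2$ they found $6.3\times10^{-6}$. For lower cuts their result grows as $1/k^2_{\rm cut}$. It reaches $0.85$ at $10^{-3}$ GeV$^2$ and $6.49$ at threshold, the last value being marked as numerically unstable. Onyisi and Webb \cite{OW} obtained $5.8\times10^{-6}$ at 20 GeV$^2$ with {\sc MadGraph}. They added emission from the $W$ decay products and lowered the cut to 1 GeV$^2$. Both papers expect virtual corrections to compensate the growth at low mass, and Ref.~\cite{OW} calls for a reliable treatment of that region. We know of no later calculation of it.

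In this paper we obtain the rate over the whole range of $k^2$ in analytic form. The tree-level result is small by itself and depends only logarithmically on a light lepton mass, so no cutoff is needed.

The tools we use are known. The reduction of pair emission to the emission of a massive photon goes back to Kroll and Wada \cite{KW}. It was applied to the inclusive QCD correction to the top width in Ref.~\cite{SV}, and to pair radiation from massless fermions in Ref.~\cite{HJKT}, which is the analytic calculation closest to ours. Mellin transforms in the boson mass are standard in renormalon calculations \cite{BBB}. The collinear splitting of a massive quark into an off-shell boson was derived in Ref.~\cite{CG}.

Section \ref{sec:rad} treats the decay $t\to bW^+\gamma^*$. The four-body rate is derived in section \ref{sec:four} and extended to five-body final states in section \ref{sec:five}. We conclude in section \ref{sec:concl}. The phase-space integrals are evaluated in the Appendix.

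\section{Radiative top quark decay $t\to bW^+\gamma^*$}\label{sec:rad}

Consider $t(p_t)\to b(p_b)W^+(p_W)\gamma^*(k)$. We set $m_t=1$ in intermediate steps and define $z=k^2$, $w=M_W^2$, $a=1-w$ and $r_b=m_b^2$. A bar on an integration variable means $\bar\xi=1-\xi$. The propagator denominators are
\begin{equation}
D_b=z+2p_b\cdot k,\qquad D_W=z+2p_W\cdot k,\qquad D_t=2p_t\cdot k-z=D_b+D_W-z .
\end{equation}
We also use $X=2p_t\cdot p_b=a+r_b-D_W$, $Y=2p_b\cdot k$ and $K=2p_t\cdot k$. The charges, which satisfy $Q_t=Q_b+Q_W$, enter through
\begin{equation}
c_i=Q_i/D_i,\qquad x=c_b-c_W,\qquad y=c_t-c_W,\qquad d=x-y .
\end{equation}
Charge conservation then reads $yD_t-xD_b=zc_W$.

Let $\varepsilon$ and $\epsilon$ be the $W$ and photon polarizations, with $\varepsilon\cdot p_W=\epsilon\cdot k=0$. Omitting the factor $egV_{tb}/\sqrt2$, the unitary-gauge amplitude of Ref.~\cite{QDL} is
\begin{equation}
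{\cal A}=\bar u\Big[c_b\slashed\epsilon(\slashed p_b+\slashed k+m_b)\slashed\varepsilon P_L
-c_t\slashed\varepsilon P_L(\slashed p_t-\slashed k+1)\slashed\epsilon
-c_W\Big(\slashed G-\frac{q\cdot G}{w}\slashed q\Big)P_L\Big]u ,\label{amp}
\end{equation}
where $q=p_W+k$ and $G=(\varepsilon\cdot\epsilon)(p_W-k)-2(p_W\cdot\epsilon)\varepsilon+2(k\cdot\varepsilon)\epsilon$. Define
\[
F=\slashed\epsilon\slashed k,\qquad j=2(xp_b-yp_t)\cdot\epsilon,\qquad \Sigma=P_R-m_bP_L .
\]
The Dirac equation, together with $q\cdot G=(w-z)\,\varepsilon\cdot\epsilon$ and $[F,\gamma^\mu]=2k^\mu\slashed\epsilon-2\epsilon^\mu\slashed k$, gives
\begin{align}
{\cal A}&=\varepsilon_\mu V^\mu-\frac{zc_W}{w}\,\varepsilon\cdot\epsilon\ \bar u\Sigma u, &
V^\mu&=\bar u\,(j\gamma^\mu+xF\gamma^\mu-y\gamma^\mu F)P_Lu,\label{V}\\
p_W\cdot V&=S+zc_W\,\bar u\slashed\epsilon P_Lu, & S&=\bar u\,(j+dF)\Sigma u .\label{S}
\end{align}
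For $z=0$ this is the form that displays the radiation zero at $x=y=0$ \cite{BKB}.

The sum over photon polarizations is done with $-g^{\mu\nu}+k^\mu k^\nu/z$. Since $xY-yK=-z(x+y+c_W)$, the factor $1/z$ cancels:
\begin{align}
{\cal J}&\equiv\textstyle\sum j^2=4(Xxy-r_bx^2-y^2)+z(x+y+c_W)^2,\nonumber\\
{\cal C}&\equiv\textstyle\sum j\,{\rm Tr}(\slashed p_b[F,\slashed p_t])=4x(XY-2r_bK)+4y(KX-2Y),\label{traces}\\
&\textstyle\sum F\slashed p_tF=z\slashed p_t-2K\slashed k,\qquad \sum F^2=3z .\nonumber
\end{align}
With $N_0=2X{\cal J}+d\,{\cal C}+d^2(4KY-2zX)$, the spin sums are
\begin{equation}
-\sum V\cdot V^*=N_0+8xy(KY-2zX),\qquad
\sum|S|^2=\frac{1+r_b}{2}N_0-4r_b({\cal J}-3zd^2).\label{sums}
\end{equation}
We call $N=\sum(-V\cdot V^*+|S|^2/w)$ the photon-pole part of $\sum|{\cal A}|^2$. The rest comes from the terms $zc_W$ in Eqs.~(\ref{V}) and (\ref{S}). It carries an overall factor $z$, which cancels the photon pole in the four-body rate, and we return to it in section \ref{sec:four}.

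The normalized rate is $\Gamma(t\to bW^+\gamma^*)/\Gamma(t\to bW^+)=(\alpha/\pi)f$, with
\begin{equation}
f(z)=\frac{1}{4\lambda^{1/2}(1,w,r_b)}\int dD_b\,dD_W\,\frac{N}{N_B}.
\end{equation}
Here $\lambda$ is the K\"all\'en function and $N_B=a(1+2w)/w+{\cal O}(r_b)$ is the two-body spin sum.

We first take $m_b=0$ and denote the result by $f_0$. Eliminating $X$, $Y$ and $K$ gives $f_0=(2a^2)^{-1}\int dD_b\,dD_W\sum Q_iQ_jI_{ij}$. With $\rho=4w/(1+2w)$, the six terms of the sum are
\begin{align}
I_{bb}&=\frac{D_t-2a+\rho z}{D_b}-\frac{az}{D_b^2},\qquad\quad
I_{tt}=\frac{D_b+2a-\rho z}{D_t}-\frac{a(2+z)}{D_t^2},\nonumber\\
I_{WW}&=\frac{(\rho-\frac12)z-2a}{D_W}+\frac{a(\frac12z-2w-2\rho z)+\rho D_bD_t}{D_W^2},\nonumber\\
I_{tb}&=\rho-2+\frac{2(a^2+z)-\rho z(2a-z)}{D_bD_t},\label{Iij}\\
I_{bW}&=\frac{2\rho az-2(a^2+z)}{D_bD_W}-\frac{\rho D_t}{D_W},\qquad
I_{tW}=\frac{2a(1+w+\rho z)}{D_tD_W}-\frac{\rho D_b}{D_W}.\nonumber
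\end{align}
For $z=0$ and $Q_W=0$ this reduces to the known $t\to bWg$ distribution \cite{HR}.

Both the low-mass spectrum and its integral follow from the Mellin transform
\begin{equation}
M(s)=\int\frac{dz}{z}\Big(\frac{z}{a^2}\Big)^{s}f_0=\frac{1}{2a^2}\sum Q_iQ_j\av{I_{ij}},\qquad
\av{g}\equiv\int\frac{dz}{z}\Big(\frac{z}{a^2}\Big)^{s}\!\int dD_b\,dD_W\,g .\label{mellin}
\end{equation}
The Appendix gives every term of Eq.~(\ref{Iij}) in closed form through ${\cal O}(s^0)$. Write $M=M_3/s^3+M_2/s^2+M_1/s+M_0+{\cal O}(s)$. For the SM charges, with $l=-\ln w$ and the elementary functions $p_i$ of Eq.~(\ref{pi}),
\begin{align}
M_3&=\frac1{18},\qquad M_2=\frac{(3+w)l}{6a}-\frac{29}{36},\nonumber\\
M_1&=\frac{73}{24}-\frac{\zeta_2}{6}-\frac{(17+7w)\Li_2(a)}{9a}-\frac{(3+w)l^2+(6-7w)l}{12a}\nonumber\\
&\quad+\frac{9p_0+4p_2+2\rho(p_0+3p_1+3p_3)}{36a^2}.
\end{align}
The constant $M_0$ is the combination (\ref{mellin}) of the finite parts in Eqs.~(\ref{list1}) and (\ref{list2}). Numerically\footnote{We use $m_t=173.5$ GeV as in Ref.~\cite{QDL}, $M_W=80.385$ GeV, $m_b=4.8$ GeV and $\alpha^{-1}=137.036$. All our numbers are evaluations of the formulas in the text.},
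\begin{equation}
M_2=0.2442,\qquad M_1=-1.3670,\qquad M_0=4.040 .
\end{equation}

A pole $C/(s+p)^{n+1}$ of $M$ corresponds to a term $C(z/a^2)^pL^n/n!$ of $f_0$, where $L=\ln(a^2/z)$. The next poles lie at $s=-1/2$ and $s=-1$. Using the residues (\ref{half}),
\begin{equation}
f_0=\frac{M_3}{2}L^2+M_2L+M_1+\frac{3\pi}{4}\sqrt{k^2}\Big(\frac{Q_W^2}{M_W}-\frac{Q_t^2}{m_t}\Big)+{\cal O}(zL^2).\label{f0}
\end{equation}

The $b$ mass must be kept when $k^2\lesssim m_b^2$. In the top rest frame, let $\xi$ be the fraction of the light-cone momentum of $p_b+k$ carried by the photon. At fixed $D_b$ we have exactly $dD_W=\lambda^{1/2}(1,w,D_b+r_b)\,d\xi$, and the condition $k_\perp^2\ge0$ becomes
\begin{equation}
D_b\ge z/\xi+r_b\,\xi/\bar\xi .
\end{equation}
The mass thus has two effects that are not suppressed by $r_b$. It removes a strip of width $r_b\xi/\bar\xi$ from the massless phase space. It also adds to $N$ a term $r_b/D_b^2$; all other mass terms integrate to $r_b$ times at most two logarithms. Since $D_W$ and $D_t$ equal $a\xi+{\cal O}(D_b)$, both effects are described by the collinear form of Eq.~(\ref{sums}),
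\begin{equation}
\frac{N}{N_B}\simeq2Q_b^2\Big[\frac{1+\bar\xi^2}{\xi D_b}-\frac{z+2r_b}{D_b^2}\Big],
\end{equation}
which is the splitting function of Ref.~\cite{CG}. The mass-independent terms dropped here are ${\cal O}(1/\xi^2)$, so their integral over the strip is again $r_b$ times a logarithm. Integrating over $D_b$, we find
\begin{align}
f&=f_0+Q_b^2\,\Delta(k^2/m_b^2)+{\cal O}(r_b\ln^2),\label{ffull}\\
\Delta(r)&=\frac12\int_0^1d\xi\Big[\xi\,\frac{c-2}{r+c}-\frac{1+\bar\xi^2}{\xi}\ln\Big(1+\frac cr\Big)\Big],\qquad c=\xi^2/\bar\xi .\nonumber
\end{align}
The Mellin transform of $\Delta$ is a sum of two Beta functions. For $0<{\rm Re}\,s<1$,
\begin{align}
\tilde\Delta(s)&=\int_0^\infty dr\,r^{s-1}\Delta(r)=-\frac{\pi}{s\sin\pi s}\,\frac{(2+4s+3s^2)\Gamma(2s)\Gamma(2-s)}{\Gamma(3+s)}\nonumber\\
&=-\frac1{2s^3}+\frac1{4s^2}+\frac{1-12\zeta_2}{8s}+\frac7{16}+\frac34\zeta_2+\zeta_3+{\cal O}(s).\label{Dt}
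\end{align}

There are two checks for $k^2\ll m_b^2$. First, the double logarithms of $k^2$ cancel between $f_0$ and $\Delta$. The coefficient of $\ln(1/k^2)$ that remains is the usual soft-photon factor,
\begin{equation}
Q_tQ_b\Big(\ln\frac{am_t}{m_b}-1\Big)+Q_tQ_W\Big(\frac{1+w}{2a}\,l-1\Big)-Q_bQ_W\Big(\ln\frac{am_t^2}{m_bM_W}-1\Big)=0.6437 .
\end{equation}
Second, the pole of $\tilde\Delta$ at $s=-1/2$ adds $(3\pi/4)Q_b^2\sqrt{k^2}/m_b$ to $f$. This has the same form as the term for the other outgoing particle in Eq.~(\ref{f0}), which was computed independently.

\section{Four-body decay $t\to bW^+\ell^-\ell^+$}\label{sec:four}

The photon-exchange amplitude follows from Eq.~(\ref{amp}) by the replacement $\epsilon_\nu\to e\,\bar u\gamma_\nu v/k^2$. The lepton tensor, integrated at fixed $k$, is proportional to $-g^{\mu\nu}+k^\mu k^\nu/k^2$. Therefore \cite{KW}
\begin{equation}
{\rm R}^{\ell\ell}_{\rm top}=\frac{\alpha^2}{3\pi^2}\int\frac{dk^2}{k^2}\,\phi\Big(\frac{k^2}{m_\ell^2}\Big)f+\delta,\qquad
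\phi(t)=\Big(1+\frac2t\Big)\sqrt{1-\frac4t}\,.\label{KWf}
\end{equation}
The remainder $\delta$ collects the terms $zc_W$ set aside above and the $Z$ and neutrino exchange diagrams, with their interferences. Relative to the photon pole these are of order $k^2/M_W^2$, so they are integrable at $k^2=0$. Up to power corrections, $\delta$ is therefore a single number, independent of the lepton flavor and of a low cut. We have not computed it. The comparison in section \ref{sec:five} indicates that it is at most a few times $10^{-7}$.

Equations (\ref{f0}), (\ref{ffull}) and (\ref{KWf}) exclude the low-mass behavior reported in Ref.~\cite{QDL}. A rate proportional to $1/k^2_{\rm cut}$ would require $f\propto1/k^2$, whereas the same amplitude gives $f\propto\ln k^2$. Moreover $\phi$ is increasing, so photon exchange must give ${\rm R}^{\tau\tau}_{\rm top}\le{\rm R}^{ee}_{\rm top}$ at equal cuts. The values tabulated there for 20 and 50 GeV$^2$ violate this inequality.

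To do the last integral we need
\begin{equation}
\tilde\phi(s)=\int_4^\infty\frac{dt}{t^{1+s}}\,\phi(t)=\frac{6\,\Gamma(2+s)^2}{s\,\Gamma(4+2s)}
=\frac{e^{-5s/3}}{s}\big(1+\kappa_2s^2+\kappa_3s^3+\dots\big),
\end{equation}
where $\kappa_2=31/18-\zeta_2$ and $\kappa_3=2\zeta_3-197/81$. Inserting the inverse transforms of $M$ and $\tilde\Delta$, the integral in Eq.~(\ref{KWf}) becomes
\begin{equation}
\int_{{\rm Re}\,s=1/2}\frac{ds}{2\pi i}\,\tilde\phi(s)\Big[\Big(\frac{am_t}{m_\ell}\Big)^{2s}M(s)+Q_b^2\Big(\frac{m_b}{m_\ell}\Big)^{2s}\tilde\Delta(s)\Big].\label{contour}
\end{equation}
We now move the contour to the left. The residues at $s=0$ involve the polynomials
\begin{align}
P(L)&=\tfrac16M_3L^3+\tfrac12M_2L^2+M_1L+M_0,\nonumber\\
P_\Delta(L)&=-\tfrac1{12}L^3+\tfrac18L^2+\tfrac18(1-12\zeta_2)L+\tfrac7{16}+\tfrac34\zeta_2+\zeta_3,
\end{align}
in the combination $\hat P=P+\kappa_2P''+\kappa_3P'''$. At the next pole, $\tilde\phi(-1/2)=-3\pi/2$. This gives our main result,
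\begin{equation}
\boxed{\;{\rm R}^{\ell\ell}_{\rm top}=\frac{\alpha^2}{3\pi^2}\Big[\hat P(L_\ell)-\frac{9\pi^2}{8}m_\ell\Big(\frac{Q_W^2}{M_W}-\frac{Q_t^2}{m_t}\Big)+Q_b^2\,h\Big(\frac{m_\ell}{m_b}\Big)\Big]+\delta\;}\label{main}
\end{equation}
with
\begin{equation}
L_\ell=2\ln\frac{m_t^2-M_W^2}{m_t\,m_\ell}-\frac53 .
\end{equation}
The terms omitted in the bracket are of order $m_\ell^2/m_t^2$ and $m_b^2/m_t^2$, times logarithms. The function $h$ is the second term of Eq.~(\ref{contour}). Its series of residues converges for $\eta=m_\ell/m_b<1$, which covers all three leptons. With $L_\eta=-2\ln\eta$,
\begin{align}
h(\eta)&=\hat P_\Delta\big(L_\eta-\tfrac53\big)-\tfrac98\pi^2\eta+3\eta^2\big(L_\eta-\tfrac32\big)+\tfrac{55}{24}\pi^2\eta^3\nonumber\\
&\quad-\tfrac98\eta^4\big[(L_\eta+2)^2+\tfrac{73}{18}+4\zeta_2\big]+{\cal O}(\eta^6L_\eta).
\end{align}

For electrons and muons the cubic logarithms of $m_\ell$ cancel, and Eq.~(\ref{main}) reduces to
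\begin{equation}
{\rm R}^{\ell\ell}_{\rm top}=\frac{\alpha^2}{3\pi^2}\Big[0.3219\,L_\ell^2-3.057\,L_\ell+9.55-0.37\,\frac{m_\ell}{\rm GeV}\Big]+\delta .
\end{equation}
The prefactor is $1.798\times10^{-6}$. With $L_e=23.32$ and $L_\mu=12.66$, the bracket equals $113.3$ and $22.4$. For the tau, the three terms of Eq.~(\ref{main}) are $3.699-0.195-0.129$. A shift of $m_b$ by 0.1 GeV changes these rates by 0.3\% or less.

A cut with $m_\ell^2\ll k^2_{\rm cut}\ll m_t^2$ is imposed by replacing $\tilde\phi\to1/s$ and $m_\ell^2\to k^2_{\rm cut}$ in Eq.~(\ref{contour}). The series for the $m_b$ term then converges for $k^2_{\rm cut}<4m_b^2$. At 20 GeV$^2$, for example, the three terms are $3.354-0.208-0.110$. The results are collected in Table \ref{tab:R}. They are close to those of Ref.~\cite{QDL} only for $k^2_{\rm cut}\ge20$ GeV$^2$.

\begin{table}[t]
\caption{Photon-pole contribution to ${\rm R}^{\ell\ell}_{\rm top}$.}\label{tab:R}
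\begin{tabular}{cccc}
\hline\hline
Pair & $k^2_{\rm cut}$ (GeV$^2$) & This work & Ref.~\cite{QDL}\\ \hline
$ee$ & none & $2.04\times10^{-4}$ & $6.49$\\
$\mu\mu$ & none & $4.03\times10^{-5}$ & $1.52\times10^{-2}$\\
$\tau\tau$ & none & $6.1\times10^{-6}$ & $1.06\times10^{-5}$\\ \hline
$ee$ & $10^{-3}$ & $8.7\times10^{-5}$ & $0.85$\\
$ee$ & $10^{-2}$ & $5.8\times10^{-5}$ & $8.52\times10^{-2}$\\
$ee$ & $10^{-1}$ & $3.5\times10^{-5}$ & $8.48\times10^{-3}$\\
$ee,\mu\mu$ & $1$ & $1.9\times10^{-5}$ & $8.28\times10^{-4}$\\
$ee,\mu\mu$ & $10$ & $7.7\times10^{-6}$ & $7.40\times10^{-5}$\\
$ee,\mu\mu$ & $20$ & $5.5\times10^{-6}$ & $6.31\times10^{-6}$\\
$ee,\mu\mu$ & $50$ & $3.2\times10^{-6}$ & $3.70\times10^{-6}$\\
\hline\hline
\end{tabular}
\end{table}

As in Ref.~\cite{QDL}, the $t$ and the $W$ are on shell. Pairs softer than their widths cannot be assigned to one stage of a physical process, so it is useful to know how much of the rate comes from pair energies $E<E_0\ll m_t$. In this region we put $D_t=a\xi$ and $D_b=a^2\xi v$, with $\xi=2E/(am_t)$. Then $D_W=a\xi(1-av)$ and $z<a^2\xi^2v\bar v$. Keeping the leading power of $\xi$ in Eqs.~(\ref{Iij}) and (\ref{ffull}), the transform of the soft part of $f$ is
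\begin{align}
\frac{1}{2s^2}\Big(\frac{2E_0}{am_t}\Big)^{2s}\Big\{&\int_0^1dv\,(v\bar v)^s\Big[\frac{Q_b^2}{v}-Q_t^2-\frac{wQ_W^2}{(1-av)^2}+Q_W\frac{(1+w)Q_t-aQ_b}{1-av}\Big]\nonumber\\
&-Q_b^2\,\frac{\pi(1+s)}{\sin\pi s}\Big(\frac{r_b}{a^2}\Big)^s\Big\}.
\end{align}
The braces equal $1.287-3.310s+5.59s^2+\dots$. For electrons and $E_0=5$ GeV, the residue at $s=0$ accounts for 78 of the 113 units found above. Up to corrections linear in $E_0/m_t$, electron pairs above 5 GeV are thus emitted at a rate of $6\times10^{-5}$, with no cut on their mass.

\section{Five-body decays $t\to bf\bar f'\ell^-\ell^+$}\label{sec:five}

For a narrow $W$ the pair is emitted either in the top decay or in the $W$ decay, so
\begin{equation}
\frac{\Gamma(t\to bf\bar f'\ell^-\ell^+)}{\Gamma(t\to bf\bar f')}={\rm R}^{\ell\ell}_{\rm top}+{\rm R}^{\ell\ell}_W .
\end{equation}
The photon-pole part of the second term follows by crossing the first of Eqs.~(\ref{sums}). Both fermions are now massless, which removes the terms with $r_b$, the $-y^2$ in ${\cal J}$ and the $-2Y$ in ${\cal C}$. In units $M_W=1$, the phase space is that of section \ref{sec:rad} at $w=0$. The fermion denominators take the places of $D_b$ and $D_W$, and the $W$ denominator takes that of $D_t$. For a doublet with charges $Q_u$ and $Q_d$,
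\begin{equation}
f_W=\frac12\int dD_b\,dD_W\Big\{(D_bD_W-z)(x^2+y^2)-(1-D_t)\Big[2(1+z)xy-\frac{zQ_W^2}{2D_t^2}\Big]\Big\},
\end{equation}
where now $x=Q_W/D_t+Q_d/D_b$ and $y=Q_W/D_t-Q_u/D_W$.

By the symmetry $D_b\leftrightarrow D_W$, the transform of $f_W$ is $Q_W^2M^{(1)}+Q_uQ_dM^{(2)}$. The integrals of the Appendix give
\begin{align}
M^{(1)}&=\frac12\Big\langle\frac{D_W-2-2z}{D_b}-\frac{z}{D_b^2}+\frac{2+4z}{D_bD_t}+\frac{2+\frac32z}{D_t}-\frac{2+\frac72z+2D_bY}{D_t^2}\Big\rangle\nonumber\\
&=\frac1{2s^3}-\frac5{4s^2}+\frac{37-6\zeta_2}{12s}+\frac{139}{72}-5\zeta_2+2\zeta_3+{\cal O}(s),\\
M^{(2)}&=\Big\langle\frac{D_W-2-2z}{D_b}-\frac{z}{D_b^2}+\frac{(1+z)^2}{D_bD_W}\Big\rangle\nonumber\\
&=\frac1{s^3}-\frac3{2s^2}+\frac{5-2\zeta_2}{2s}-\frac{19}{4}+\frac32\zeta_2+3\zeta_3+{\cal O}(s).
\end{align}
Let $P^{(1)}$ and $P^{(2)}$ be built from these coefficients in the same way as $P$. With $L'_\ell=2\ln(M_W/m_\ell)-5/3$,
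\begin{equation}
{\rm R}^{\ell\ell}_W=\frac{\alpha^2}{3\pi^2}\Big[\hat P^{(1)}(L'_\ell)+Q_uQ_d\,\hat P^{(2)}(L'_\ell)+\frac{9\pi^2}{8}\frac{m_\ell}{M_W}\Big].\label{RW}
\end{equation}
The function $M^{(2)}$ describes a neutral current, for which the answer is known. Indeed $\hat P^{(2)}/3$ reproduces all four coefficients of the small-mass limit in Eq.~(4) of Ref.~\cite{HJKT}, including the constant $(15\zeta_3+19\zeta_2-2123/36)/9$.

For $W\to\ell'\nu$, the mass of $\ell'$ is included by adding $h(m_\ell/m_{\ell'})$ to the bracket. Without cuts and in the narrow-width limit, $t\to b\mu^+\nu\,e^-e^+$ and $t\to be^+\nu\,\mu^-\mu^+$ then occur at $1.3\times10^{-3}$ and $1.6\times10^{-4}$ of the corresponding semileptonic rates.

Table \ref{tab:OW} compares our formulas with the four results of Ref.~\cite{OW}. We take massless $W$ daughters and a leptonic $W$ branching ratio of $1/3$, and we ignore the exchange of identical electrons. That paper uses $m_t=173$ GeV and does not quote its coupling, so we also show our values for the {\sc MadGraph} default, $\alpha^{-1}=132.5$. The agreement is within 8\% for our coupling and within 2\% for the default. The generator includes by default the diagrams that make up $\delta$, and the first line leaves about $3\times10^{-7}$ or less for them.

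\begin{table}[t]
\caption{Electron pair rates relative to $\Gamma(t\to bW^+)$, and the ratio of the hadronic to the leptonic five-body width.}\label{tab:OW}
\begin{tabular}{lcccc}
\hline\hline
 & $k^2_{\rm cut}$ (GeV$^2$) & $\alpha^{-1}=137.036$ & $\alpha^{-1}=132.5$ & Ref.~\cite{OW}\\ \hline
Four-body & 20 & $5.5\times10^{-6}$ & $5.8\times10^{-6}$ & $5.8\times10^{-6}$\\
Five-body & 20 & $1.03\times10^{-5}$ & $1.10\times10^{-5}$ & $1.1\times10^{-5}$\\
Five-body & 1 & $4.52\times10^{-5}$ & $4.84\times10^{-5}$ & $4.9\times10^{-5}$\\
Hadronic/leptonic & 20 & 1.23 & 1.23 & 1.2\\
\hline\hline
\end{tabular}
\end{table}

Reference \cite{OW} noted that the last ratio is well below 2, and suggested the quark charges and interference between diagrams as causes. Equation (\ref{RW}) makes this quantitative. The term with $Q_uQ_d=-2/9$ lowers the bracket at 20 GeV$^2$ from 4.64 for leptons to 1.67 for quarks, and $2(3.04+1.67)/(3.04+4.64)=1.23$.

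\section{Conclusions}\label{sec:concl}

We have derived an analytic expression, Eq.~(\ref{main}), for the rate of $t\to bW^+\ell^-\ell^+$ with no cut on the pair mass. The rate grows only as $\ln^2m_\ell$ for a light lepton. The photon pole gives $2.0\times10^{-4}$, $4.0\times10^{-5}$ and $6.1\times10^{-6}$ for electrons, muons and taus. The first two are smaller than the published values by factors of about $3\times10^4$ and $400$, and no virtual correction or resummation is needed to make them small.

The same method covers emission from the $W$ decay products, and so fixes the rate below the 1 GeV cut used in background simulations. Our results are of lowest order in the couplings. They treat the $b$ as a free quark and the $t$ and $W$ as narrow, and the small constant $\delta$ is constrained only by comparison with Ref.~\cite{OW}. Within these limits they provide a normalization for simulations of internal conversion in $t\bar tW$, $t\bar tH$ and lepton number violation searches.

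\appendix
\section{Phase-space integrals}

For $m_b=0$ the physical region is given by the Gram condition $Y(XD_t-Y)\ge zX(X-Y)$. Put $z=uD_b$ and $D_W=a(1-\bar u\sigma)$. The region becomes $0<u,\sigma<1$ and $0<D_b<a^2\beta_W$, with $\beta_W=\sigma\bar\sigma/(1-a\sigma)$. If we put $D_t=a(1-\bar u\sigma)$ instead, we get the same region with $\beta_t=\sigma\bar\sigma/(1-a\bar\sigma)$. The integral over $D_b$ is then immediate. For $D=D_W$ or $D_t$, and $\nu=i+j+1+s$,
\begin{equation}
\Big\langle\frac{z^iD_b^j}{D^n}\Big\rangle=\frac{a^{3+2i+2j-n}}{\nu}\int_0^1d\sigma\,\beta^\nu\,U_{in},\qquad
U_{in}=\int_0^1\frac{u^{i+s-1}\,\bar u\,du}{(1-\bar u\sigma)^n}.\label{master}
\end{equation}
Since $\beta_t(w)=\beta_W(1/w)/w$, the two cases are related by
\begin{equation}
\av{z^iD_b^j/D_t^n}=(-1)^{n+1}w^{2+i+j-n-s}\,\av{z^iD_b^j/D_W^n}_{w\to1/w}.\label{cross}
\end{equation}
Terms containing both $D_t$ and $D_W$ are reduced with $D_t-D_W=Y=\bar uD_b$.

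The $u$ integrals with $i=0$ follow from
\begin{equation}
U=\int_0^1\frac{u^{s-1}du}{1-\bar u\sigma}=\frac{\bar\sigma^{s-1}}{s}\,{}_2F_1(s,s;1+s;\sigma)=\frac{\bar\sigma^{s-1}}{s}\big[1+s^2\Li_2(\sigma)+\dots\big],\label{U}
\end{equation}
through $U_{01}=(U-1/s)/\sigma$ and $U_{i2}=\partial_\sigma(\sigma U_{i1})$. The others are needed only at $s=0$, where $U_{11}=-(\sigma+\ln\bar\sigma)/\sigma^2$ and $U_{21}=(\bar\sigma\ln\bar\sigma+\sigma-\sigma^2/2)/\sigma^3$.

Apart from the five soft-singular integrals treated below, Eq.~(\ref{master}) can be expanded in $s$ under the integral sign. Let $\omega=1-a\sigma$, $\Lambda=\Li_2(a)$ and $\Lambda'=\Lambda+l^2/2=-\Li_2(-a/w)$. Since $a^2\beta_W=1+w-\omega-w/\omega$, partial fractions leave elementary integrals together with
\begin{align}
&a\int_0^1\frac{d\sigma}{\omega}\{1,\ln\sigma,\ln\bar\sigma,\ln\omega\}=\{l,-\Lambda,-\Lambda',-l^2/2\},\qquad \int_0^1\frac{d\sigma}{\sigma}\ln\bar\sigma=-\zeta_2,\nonumber\\
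&a\int_0^1d\sigma\,\beta_W^s=a-s(a+wl)+s^2\big[a(1-\zeta_2)+wl+(1+w)\Lambda\big]+{\cal O}(s^3).
\end{align}
Define
\begin{align}
p_0&=\tfrac12(1-w^2)-wl, & p_1&=(1+2w)l-\tfrac12a(5+w),\nonumber\\
p_2&=\tfrac12a(1+5w)-w(2+w)l, & p_3&=\frac{a(1+10w+w^2)}{2w}-3(1+w)l .\label{pi}
\end{align}
Then, through ${\cal O}(s^0)$,
\begin{align}
\av{1}&=p_0/s-\tfrac54(1-w^2)+w(1-\tfrac12w)l+2w\Lambda,\qquad \av{z/D_b}=p_0/2,\nonumber\\
\av{1/D_b}&=a/s^2-(2a+wl)/s+a(3-\zeta_2)+2wl+(1+w)\Lambda,\nonumber\\
\av{z/D_b^2}&=a/(2s)-\tfrac54a-\tfrac12wl,\nonumber\\
2\av{D_t/D_b}&=a\av{1/D_b}+a\av{z/D_b^2}+\av{1}-\av{z/D_b},\nonumber\\
\av{1/D_W}&=(l-a)/s+2a-al-2\Lambda-a\Lambda',\nonumber\\
\av{z/D_W}&=\tfrac14a^2+\tfrac32w(l-a)-aw\Lambda',\qquad \av{z/D_W^2}=\tfrac12l-\tfrac32a+w\Lambda',\nonumber\\
\av{D_b/D_W}&=p_1/(2s)+\tfrac14a(9-w)+\tfrac14(1+w)^2l-(1+2w)\Lambda-\tfrac12(1-w^2)\Lambda',\nonumber\\
\av{D_bY/D_W^2}&=\frac{p_3}{3s}-\frac{a(5+122w-43w^2)}{36w}-\frac{1+2w+6w^2+w^3}{6w}\,l\nonumber\\
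&\quad+2(1+w)\Lambda+(1-w^2)\Lambda',\nonumber\\
\av{1/D_t}&=(a-wl)/s-2a+(3w-1)\Lambda,\nonumber\\
\av{z/D_t}&=\tfrac14a^2+\tfrac32(a-wl)-a\Lambda,\qquad \av{z/D_t^2}=\Lambda-\tfrac32a+\tfrac12wl,\nonumber\\
\av{D_b/D_t}&=p_2/(2s)+\tfrac14a(1-9w)+\tfrac12w(1-3w)l+\tfrac12(3w^2+4w-1)\Lambda,\nonumber\\
\av{z/(D_bD_W)}&=a^2\zeta_2-aw\Lambda'-a+wl,\qquad \av{z/(D_tD_W)}=2a-\Lambda-w\Lambda',\nonumber\\
\av{z/(D_bD_t)}&=a(a\zeta_2-\Lambda)/w+a-l,\nonumber\\
\av{z^2/(D_bD_t)}&=\frac{a[(1-3w)\Lambda-a^3\zeta_2]}{2w^2}+\frac{a(4+9w-7w^2)}{8w}+\frac{2-7w+2w^2}{4w}\,l .\label{list1}
\end{align}
The relation for $\av{D_t/D_b}$ holds because $D_t$ is linear in $\sigma$, whose mean at fixed $D_b$ is $(1+D_b/a)/2$ in the first parametrization.

The remaining integrands behave as $\bar\sigma^{2s-1}$ at the soft end point. They are expressed through
\begin{align}
{\cal E}(a)&=\int_0^1dv\,v^{2s-1}\Big(\frac{\bar v}{1-av}\Big)^s=B(2s,1+s)\,{}_2F_1(s,2s;1+3s;a)\nonumber\\
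&=\frac1{2s}+s\big[\Li_2(a)-\zeta_2\big]-3s^2\big[\Li_3(a)-\zeta_3\big]+{\cal O}(s^3).
\end{align}
In the following three formulas the bracket of Eq.~(\ref{U}) has been replaced by its value at $\sigma=1$. The difference is integrable and contributes only at ${\cal O}(s)$:
\begin{align}
\av{1/D_t^2}&=\frac{a\,\Gamma(s)\Gamma(2-s)}{1+s}\Big[{\cal E}(a)-w\int_0^1\frac{v^{2s}\bar v^s\,dv}{(1-av)^{1+s}}\Big],\nonumber\\
\av{1/(D_tD_W)}&=\frac{1+\zeta_2s^2}{s^2}\big[w^{-s}{\cal E}(-a/w)-{\cal E}(a)\big],\\
\av{1/(D_bD_t)}&=J_0+\frac{{\cal E}(a)-{\cal E}(0)}{s^2}-\int_0^1dv\,\frac{\ln v\,\ln(1-av)}{1-v}.\nonumber
\end{align}
Here $J_0$ is the value at $a=0$. Expanding $U_{01}$ in powers of $\sigma$ gives
\begin{equation}
J_0=\Gamma(s)^2\sum_{n\ge1}\frac{n!}{(n+s)\,\Gamma(n+1+2s)}=\frac1{2s^3}-\frac{3\zeta_2}{2s}+6\zeta_3+{\cal O}(s).
\end{equation}
The two other singular integrals follow from Eq.~(\ref{cross}). With $\Lambda_3=\Li_3(a)$ and $S_{12}=\frac12\int_0^a\ln^2(1-v)\,dv/v$,
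\begin{align}
\av{1/D_t^2}&=\frac{a}{2s^2}-\frac{a+wl}{s}+a\Big(1-\frac{\zeta_2}{2}\Big)+2wl+(1+2w)\Lambda,\nonumber\\
2w\av{1/D_W^2}&=\frac a{s^2}-\frac{2a+(1+w)l}{s}+a(2-\zeta_2)+(1+w)\Big(2l+\frac{l^2}{2}\Big)+(4+2w)\Lambda,\nonumber\\
\av{1/(D_tD_W)}&=\frac l{2s^2}-\frac{8\Lambda+l^2}{4s}+6\Lambda_3-3S_{12}+2l\Lambda-\frac{\zeta_2l}{2}+\frac{l^3}{12},\nonumber\\
\av{1/(D_bD_t)}&=J_0+\frac\Lambda s-2\Lambda_3-2S_{12}+l(\Lambda-\zeta_2),\nonumber\\
\av{1/(D_bD_W)}&=J_0+\frac l{2s^2}-\frac{4\Lambda+l^2}{4s}+2\Lambda_3-4S_{12}+2l\Lambda-\frac{\zeta_2l}{2}+\frac{l^3}{12}.\label{list2}
\end{align}
For our masses, $w=0.21466$, $l=1.53870$, $\Lambda=1.04569$, $\Lambda_3=0.89100$ and $S_{12}=0.34523$. The resulting $\av{I_{ij}}$ are given in Table \ref{tab:I}.

\begin{table}[t]
\caption{Laurent coefficients of $\av{I_{ij}}$ at $s=0$.}\label{tab:I}
\begin{tabular}{crrrrrr}
\hline\hline
 & $bb$ & $tt$ & $WW$ & $tb$ & $bW$ & $tW$\\ \hline
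$s^{-3}$ & $0$ & $0$ & $0$ & $0.6168$ & $-0.6168$ & $0$\\
$s^{-2}$ & $-0.9251$ & $-0.6168$ & $-0.6168$ & $0$ & $-0.9490$ & $1.4678$\\
$s^{-1}$ & $2.1585$ & $2.5083$ & $1.6103$ & $-1.9589$ & $4.9299$ & $-5.1648$\\
$s^{0}$ & $-3.2947$ & $-6.8169$ & $-2.8620$ & $5.4953$ & $-11.9266$ & $12.7309$\\
\hline\hline
\end{tabular}
\end{table}

The pole at $s=-1/2$ comes from the part of $U$ that is not analytic at $\sigma=1$, namely $(\pi/\sin\pi s)\,\bar\sigma^{s-1}\sigma^{-s}$. Its residue is half the coefficient of $\bar\sigma^{2s}$ in the $\sigma$ integrand. This gives
\begin{equation}
\mathop{\rm Res}_{s=-1/2}\Big\langle\frac1{D_t},\ \frac1{D_t^2},\ \frac1{D_bD_t},\ \frac1{D_tD_W}\Big\rangle
=\pi\Big(-a^2,\ \frac{a(1+3w)}4,\ \frac{1+w}2,\ \frac a2+\frac{a}{2\sqrt w}\Big).\label{half}
\end{equation}
The residues of $\av{1/D_W}$, $\av{1/D_W^2}$ and $\av{1/(D_bD_W)}$ follow from Eq.~(\ref{cross}), and no other integral has this pole. The residue of $M$ is therefore $\frac{3\pi}4a\,(Q_W^2/\sqrt w-Q_t^2)$, and that of $M^{(1)}$ is $-3\pi/4$.

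Section \ref{sec:five} needs these integrals at $w=0$. The limit is smooth when $D_W$ is absent from the denominator. In particular, Eq.~(\ref{cross}) gives $\av{D_bY/D_t^2}=1/(6s)+43/36-\zeta_2$. For the others we set $\beta_W=\sigma$ in Eq.~(\ref{master}), and find
\begin{equation}
\Big\langle\frac1{D_bD_W}\Big\rangle=\frac1{s^3}-\frac{\zeta_2}s+3\zeta_3,\qquad
\Big\langle\frac z{D_bD_W}\Big\rangle=\zeta_2-1,\qquad
\Big\langle\frac{z^2}{D_bD_W}\Big\rangle=\frac78-\frac{\zeta_2}2 .
\end{equation}

\end{document}
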